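\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\spn}{span}

\title[Rank saturation and the wheel condition]{The rank saturation conjecture for quantum Hall states and the wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keep $A\leq N/2$ of the $N$ particles of a quantum Hall model state and trace out the others. The rank saturation conjecture predicts that the range of the reduced density matrix is the whole space of quasihole states. This is known for the Laughlin states on the sphere.

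We show that the conjecture is false in general: it fails for the four-particle Moore--Read state at infinitely many fillings, starting with $1/60$. We prove that it holds for the Moore--Read states at every filling when $A\leq N/4$, for all $\mathbb Z_k$ Read--Rezayi states when $kA^3\leq N$, and for the Laughlin states on the torus in the full range $A\leq N/2$.
\end{abstract}

\maketitle

\section*{Introduction}

Li and Haldane \cite{LH} proposed to identify a topological phase by counting the nonzero eigenvalues of a reduced density matrix. If the system is cut by keeping $A$ of its $N$ particles \cite{HZS}, these eigenvalues form the \emph{particle entanglement spectrum}. For a model state their number is at most the number of quasihole states of $A$ particles at the original flux.

Sterdyniak, Regnault and Bernevig \cite{SRB} found numerically that this bound is attained for $A\leq N/2$, on the sphere and on the torus. The observation became a standard test for fractional Chern insulators \cite{RB}. It is known as the \emph{rank saturation conjecture} \cite{GEA}.

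\medskip

Chandran et al.\ \cite{CHRB} proved the upper bound and argued that it is attained, barring accidental degeneracies. Conformal field theory accounts for saturation at a fixed distance from the extreme angular momentum, when both parts of the system are large \cite{DRR,SCRBB}. The conjecture, however, concerns all angular momenta at finite size.

For the Laughlin states on the sphere, Majidzadeh Garjani, Estienne and Ardonne \cite{GEA} reduced it to a statement on symmetric polynomials, which they left open. That statement is the injectivity of a Foulkes--Howe map for powers of binary forms, and it was recently proved by Raicu, Sam, Weyman and Yang \cite{RSWY}. We know of no proof covering all angular momenta for a non-Abelian state, or on the torus.

\medskip

Our approach is modelled on the work of Fonseca and Balogh \cite{FB}. They identified a fused $6$-vertex partition function with a Macdonald polynomial by showing that few polynomials of the right degree satisfy a wheel condition. Each specialization of the variables forces linear factors, and the degree bound then leaves no room.

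Quasihole states satisfy a degenerate wheel condition, so the same count bounds their space from above. We obtain matching lower bounds by fusing the traced-out particles into clusters. This proves the conjecture for the Moore--Read states when $A\leq N/4$, and for the $\mathbb Z_k$ Read--Rezayi states when $kA^3\leq N$. A scaling argument proves it for the Laughlin states on the torus.

Some restriction is necessary. For the Moore--Read state of four particles we compute the rank exactly, and find that it drops at the solutions of a Pell equation. The conjecture is therefore false as stated. We do not decide whether it holds for $N/4<A\leq N/2$ at the Moore--Read fillings $1$ and $1/2$.

\subsection*{Outline of the paper}

Section~\ref{sec:review} defines the states and recalls the conjecture. Section~\ref{sec:fusion} collects the consequences of the wheel condition and of fusion, most of which are standard.

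The new results start in Section~\ref{sec:rep}, where two representations of the wave function are used to produce elements in the range of the reduced density matrix. Section~\ref{sec:main} states the main theorem and proves its positive parts. Appendix~\ref{app:res} gives a proof of the Laughlin case on the sphere, on which all the positive results rest. The counterexamples are computed in Appendix~\ref{app:four}.

\section{Review of the particle entanglement spectrum}\label{sec:review}

For sets of variables $\bm x$ and $\bm y$ we write
\begin{equation}
 \Delta(\bm x)=\prod_{i<j}(x_i-x_j)\ ,\qquad R(\bm x,\bm y)=\prod_{i,j}(x_i-y_j)\ .
\end{equation}
Let $\Lambda^d(\bm x)$ be the space of symmetric polynomials of degree at most $d$ in each variable. Equivalently, these are the polynomials of degree at most $d$ in the elementary symmetric functions $e_1,e_2,\dots$.

Throughout, $\bm x=(x_1,\dots,x_A)$ and $S_d=\Lambda^d(\bm x)$. The product of two spaces of polynomials is the span of the products of their elements, so that $S_dS_{d'}=S_{d+d'}$.

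\subsection{Definition of the states}

Fix $k\geq1$ and $M\geq0$, and let $N=kn$. Set
\begin{equation}\label{eq:Phi}
 \Phi_n(\bm z)=\sum\ \prod_{c=1}^k\Delta(\bm z^c)^2\ ,
\end{equation}
where the sum runs over the ways of splitting $\bm z=(z_1,\dots,z_N)$ into groups $\bm z^1,\dots,\bm z^k$ of $n$ variables. We call $c$ the \emph{colour} of the variables in $\bm z^c$.

The \emph{Read--Rezayi state} on the sphere \cite{RR99,CGT} is $\Psi=\Delta(\bm z)^M\Phi_n(\bm z)$. Its filling is $k/(kM+2)$. For $k=1$ it is the Laughlin state. For $k=2$ it is the Moore--Read state \cite{MR} at filling $1/q$, where $q=M+1$.

\begin{defi}[Wheel condition]
Let $V_A$ be the space of symmetric polynomials in $\bm x$ that vanish whenever $k+1$ of the variables coincide, and let $V_A(d)=V_A\cap S_d$.
\end{defi}

This is the limit $t\to1$ of vanishing on the wheels $(w,tw,\dots,t^kw)$. Clearly $\Phi_n\in V_N(2n-2)$.

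\subsection{The particle cut}

Let $B=N-A$ and write $\bm z=(\bm x,\bm y)$. Whatever the normalization of the orbitals, the range of the reduced density matrix of the first $A$ particles is spanned by the functions $\Psi(\,\cdot\,,\bm y)$ with $\bm y\in\C^B$. It therefore equals $\Delta(\bm x)^M I(n)$, where
\begin{equation}\label{eq:I}
 I(n)=\spn\left\{R(\bm x,\bm y)^M\,\Phi_n(\bm x,\bm y)\ :\ \bm y\in\C^{kn-A}\right\}\ .
\end{equation}
The space of quasihole states of $A$ particles at the flux of $\Psi$ is $\Delta(\bm x)^MV_A(d_n)$, where
\begin{equation}
 d_n=2n-2+M(kn-A)\ .
\end{equation}
We have $I(n)\subset V_A(d_n)$, and we say that the rank is \emph{saturated} if equality holds. Both spaces are graded, so saturation gives the number of levels at every angular momentum.

\begin{conj}[Rank saturation \cite{SRB,GEA}]\label{conj}
The rank is saturated whenever $A\leq N/2$.
\end{conj}

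The group $SL_2$ acts on $S_d$ by
\begin{equation}\label{eq:sl2}
 P(\bm x)\mapsto \prod_i(\gamma x_i+\delta)^d\,P\left(\frac{\alpha x_1+\beta}{\gamma x_1+\delta},\dots,\frac{\alpha x_A+\beta}{\gamma x_A+\delta}\right)\ ,
\end{equation}
and the multiplication $S_d\times S_{d'}\to S_{d+d'}$ is equivariant. The spaces $V_A(d)$ are submodules. So is $I(n)$, because each factor in \eqref{eq:Phi} and \eqref{eq:I} is invariant under the simultaneous action on all variables.

\subsection{The Laughlin state on the sphere}

For $k=1$ the conjecture amounts to the following statement.

\begin{thm}[\cite{RSWY}]\label{thm:res}
For $m\geq0$ and $j\geq A$, the polynomials $R(\bm x,\bm w)^m$ with $\bm w\in\C^j$ span $S_{mj}$.
\end{thm}

We claim no novelty for Theorem~\ref{thm:res}. A proof by Jack polynomials is included in Appendix~\ref{app:res}.

\subsection{The Laughlin state on the torus}\label{sec:torus}

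Let $\vartheta$ be the odd Jacobi theta function of the torus. The Laughlin states of $N$ particles at filling $1/m$ are
\begin{equation}
 \Psi_f(\bm z)=f(z_1+\dots+z_N)\prod_{i<j}\vartheta(z_i-z_j)^m\ ,
\end{equation}
where $f$ runs over an $m$-dimensional space $\mathcal T$ of entire functions \cite{HR}. Following \cite{SRB}, we take the equal mixture of these states. The range of its reduced density matrix is spanned by all the functions $\Psi_f(\,\cdot\,,\bm y)$.

The quasihole states are the $A$-particle states at flux $mN$, with the same boundary conditions, that are the product of $\prod_{i<j}\vartheta(x_i-x_j)^m$ and a symmetric entire function. They contain the range. Their space has dimension \cite{RR96,KZ}
\begin{equation}\label{eq:torusdim}
 \frac{mN}{mB+A}\binom{mB+A}{A}\ .
\end{equation}
Saturation again means that the two spaces coincide.

\section{Fusion and the wheel condition}\label{sec:fusion}

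The first two subsections go back to Feigin and Stoyanovsky \cite{FS}; see also \cite{FJMM,RR96}. We include the short proofs.

\subsection{Leading terms}

The \emph{leading partition} of a symmetric polynomial is the exponent of its lexicographically largest monomial. Its first part is the degree in each variable.

\begin{defi}[Admissible partitions]
A partition $\lambda=(\lambda_1,\dots,\lambda_A)$ is \emph{admissible} if $\lambda_i-\lambda_{i+k}\geq2$ for all $i\leq A-k$. It is \emph{reduced} if $\lambda_A=0$ and $\lambda_i-\lambda_{i+1}\leq2$ for all $i<A$.
\end{defi}

Given $j_1+\dots+j_k=A$ and symmetric polynomials $\varphi_c$ in $j_c$ variables, we call
\begin{equation}\label{eq:coloured}
 \sum\ \prod_{c=1}^k\Delta(\bm x^c)^2\varphi_c(\bm x^c)
\end{equation}
a \emph{coloured polynomial}. Here the sum runs over the splittings of $\bm x$ into groups of sizes $j_1,\dots,j_k$. Coloured polynomials belong to $V_A$.

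\begin{lemma}\label{lem:basis}
The leading partition of a nonzero element of $V_A$ is admissible. Every admissible $\lambda$ is the leading partition of a homogeneous coloured polynomial $F_\lambda$. Consequently, the $F_\lambda$ with $\lambda_1\leq d$ form a basis of $V_A(d)$.
\end{lemma}

\begin{proof}
Let $P\in V_A$ be homogeneous with leading partition $\lambda$, and suppose that $\lambda_i-\lambda_{i+k}\leq1$. Take the coefficient in $P$ of the product of the $x_j^{\lambda_j}$ with $j\notin[i,i+k]$. It is a homogeneous symmetric polynomial in $k+1$ variables with leading partition $(\lambda_i,\dots,\lambda_{i+k})$.

No other partition of the same size into at most $k+1$ parts is lexicographically smaller. The coefficient is therefore a nonzero multiple of a monomial symmetric function. It does not vanish on the diagonal, which is a contradiction.

Conversely, let $\lambda$ be admissible. Consecutive parts of $\lambda^c=(\lambda_c,\lambda_{c+k},\dots)$ differ by at least $2$. Hence there is a monomial symmetric function $\varphi_c$ such that $\Delta^2\varphi_c$ has leading partition $\lambda^c$, with coefficient $1$. The resulting polynomial \eqref{eq:coloured} has leading partition $\lambda$. The last claim follows by subtracting leading terms.
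\end{proof}

\begin{cor}\label{cor:gen}
We have $V_A(d)=\sum_\mu S_{d-\mu_1}F_\mu$, where $\mu$ runs over the reduced admissible partitions with $\mu_1\leq d$. These satisfy $\mu_1\leq 2A-2$ and $|\mu|\leq A(A-1)$. In particular,
\begin{equation}\label{eq:gen}
 V_A(d)=S_{d-2A+2}\,V_A(2A-2)\qquad\text{for } d\geq2A-2\ .
\end{equation}
\end{cor}

\begin{proof}
Given an admissible $\lambda$, define $\mu$ by $\mu_A=0$ and $\mu_i-\mu_{i+1}=\min(\lambda_i-\lambda_{i+1},2)$. Then $\mu$ is reduced and admissible, and $\nu=\lambda-\mu$ is a partition. The product of $F_\mu$ with the monomial symmetric function $m_\nu$ has leading partition $\lambda$.
\end{proof}

Only one admissible partition has $kn$ parts, all at most $2n-2$. Thus $V_N(2n-2)$ is one dimensional. For $k=2$ this gives the Pfaffian form of the Moore--Read state:
\begin{equation}\label{eq:pf}
 \Phi_n(\bm z)\propto\Delta(\bm z)\Pf\left(\frac1{z_i-z_j}\right)\ .
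\end{equation}

\subsection{Specializing pairs of variables}\label{sec:pairs}

In this subsection $k=2$, so that $d_n=qB+A-2$. Let $0\leq F\leq A$ have the parity of $A$, and let $a=(A-F)/2$. Denote by $\rho_F$ the specialization
\begin{equation}
 \bm x=(\xi_1,\xi_1,\dots,\xi_a,\xi_a,\eta_1,\dots,\eta_F)\ .
\end{equation}
Let $\Gamma_F\subset V_A(d_n)$ consist of the polynomials that vanish whenever $a+1$ disjoint pairs of variables coincide, and set $\Gamma_{A+2}=0$.

For the smallest value of $F$ the condition is empty, and $\Gamma_F=V_A(d_n)$. The kernel of $\rho_F$ on $\Gamma_F$ is $\Gamma_{F+2}$. Put
\begin{equation}
 D_F=\Delta(\bm\xi)^4R(\bm\xi,\bm\eta)^2\Delta(\bm\eta)^2\ .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\rho_F(\Gamma_F)\subset D_F\cdot\Lambda^{2qB}(\bm\xi)\otimes\Lambda^{qB-F}(\bm\eta)$.
\end{lemma}

\begin{proof}
Let $P\in\Gamma_F$. On the locus $x_1=x_2=x_3$ the derivatives of $P$ in these three variables are equal, by symmetry, and they add up to zero, by the wheel condition. Hence $P(\xi,\xi,z,\dots)$ is divisible by $(z-\xi)^2$.

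Taking $z=\eta_j$ gives the factor $R(\bm\xi,\bm\eta)^2$. Taking for $z$ each member of another pair, before the two are identified, gives $\Delta(\bm\xi)^4$. Finally, $\rho_F(P)$ is symmetric in $\bm\eta$ and vanishes when $\eta_i=\eta_j$, which gives $\Delta(\bm\eta)^2$.

The degree of $D_F$ is $2A-4$ in each $\xi_i$ and $A+F-2$ in each $\eta_j$. The corresponding degrees of $\rho_F(P)$ are at most $2d_n$ and $d_n$. Subtracting gives the claim.
\end{proof}

\subsection{Fusion of the traced-out particles}

We return to general $k$, and let $p=kM+2$.

\begin{lemma}\label{lem:fusion}
If $kn'\geq A$ and $n-n'\geq A$, then $I(n)\supset S_{p(n-n')}\,I(n')$.
\end{lemma}

\begin{proof}
If $k$ arguments of $\Phi_n$ are equal to $w$, they have distinct colours in every nonzero term of \eqref{eq:Phi}. Hence
\begin{equation}
 \Phi_n(\bm z,\underbrace{w,\dots,w}_k)=k!\,R(\bm z,w)^2\,\Phi_{n-1}(\bm z)\ .
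\end{equation}
Taking the factor $R(\bm x,\bm y)^M$ into account, we obtain $I(n)\supset R(\bm x,w)^pI(n-1)$ for all $w$. Iterate this $n-n'$ times and apply Theorem~\ref{thm:res}.
\end{proof}

\section{Two representations of the wave function}\label{sec:rep}

\subsection{The Pfaffian expansion}

Let $k=2$, and let $F$ be as in Subsection~\ref{sec:pairs}. For distinct numbers $\bm y=(y_1,\dots,y_F)$ consider the matrices
\begin{equation}
 X=\left(\frac1{x_i-x_j}\right)\ ,\qquad C=\left(\frac1{x_i-y_l}\right)\ ,\qquad Y=\left(\frac1{y_l-y_{l'}}\right)\ ,
\end{equation}
where $X$ and $Y$ have zero diagonal. Define
\begin{equation}\label{eq:W}
 W_F(\bm x;\bm y)=\Delta(\bm x)R(\bm x,\bm y)^q\,\Pf\begin{pmatrix}X&C\\-C^T&0\end{pmatrix}\ .
\end{equation}
The Pfaffian is antisymmetric in $\bm x$ and has simple poles, so $W_F$ is a symmetric polynomial in $\bm x$. Let
\begin{equation}
 E_F=S_{q(B-F)}\cdot\spn_{\bm y}W_F(\,\cdot\,;\bm y)\ .
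\end{equation}

\begin{prop}\label{prop:wick}
If $B\geq3A$, then $E_F\subset I(n)$ for every $F$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:fusion} with $2n'=A+F$. This is allowed because $n-n'=(B-F)/2\geq A$. Since $p=2q$, formula \eqref{eq:pf} shows that $I(n)$ contains
\begin{equation}\label{eq:full}
 P(\bm x)\,\Delta(\bm x)R(\bm x,\bm y)^q\,\Pf\begin{pmatrix}X&C\\-C^T&Y\end{pmatrix}
\end{equation}
for all $P\in S_{q(B-F)}$ and all $\bm y$.

Expand the Pfaffian according to the subset $\bm y'\subset\bm y$ of the variables that are matched with variables of $\bm x$. Then \eqref{eq:full} becomes
\begin{equation}
 \sum_{\bm y'\subset\bm y}\pm\Pf\left(Y_{\bm y\setminus\bm y'}\right)\,P(\bm x)\,R(\bm x,\bm y\setminus\bm y')^q\,W_{|\bm y'|}(\bm x;\bm y')\ ,
\end{equation}
where $|\bm y'|$ has the parity of $F$. The term $\bm y'=\bm y$ is $P\,W_F(\,\cdot\,;\bm y)$. A term with $|\bm y'|=F'<F$ belongs to $E_{F'}$. The claim follows by induction on $F$.
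\end{proof}

\subsection{A positive kernel}

For general $k$ we have no Pfaffian, and we use positivity instead.

\begin{prop}\label{prop:pos}
Every homogeneous element of $V_A$ of total degree $\delta$ belongs to $S_\delta\,I(A)$.
\end{prop}

\begin{proof}
Take $n=A$, and let $\bm y$ consist of $w_1,\dots,w_A$, each repeated $k-1$ times. In a nonzero term of \eqref{eq:Phi} the copies of $w_l$ use all colours but one. Let $\bm w^c$ be the set of those $w_l$ that miss the colour $c$. Then $\bm x^c$ and $\bm w^c$ have the same size, and
\begin{equation}
 \Phi_A(\bm x,\bm y)=(k-1)!^A\,\Delta(\bm w)^{2k-4}R(\bm x,\bm w)^2\sum\ \prod_{c=1}^k\frac{\Delta(\bm x^c)^2\Delta(\bm w^c)^2}{R(\bm x^c,\bm w^c)^2}\ .
\end{equation}
The sum runs over all pairs of splittings of $\bm x$ and $\bm w$ with matching sizes.

Put $w_l=1/u_l$ and $\Pi(\bm x,\bm u)=\prod_{i,l}(1-x_iu_l)^{-1}$, and define
\begin{equation}
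 G(\bm x,\bm u)=\sum\ \prod_{c=1}^k\Delta(\bm x^c)^2\Delta(\bm u^c)^2\,\Pi(\bm x^c,\bm u^c)^2\ .
\end{equation}
Up to a factor that depends only on $\bm u$, the product $R(\bm x,\bm y)^M\Phi_A(\bm x,\bm y)$ equals the polynomial $\Pi^{-\gamma}G$, where $\gamma=2+(k-1)M$. The coefficients of $\Pi^{-\gamma}G$ in $\bm u$ therefore lie in $I(A)$. Multiplying by $\Pi^\gamma$, we see that the coefficients of $G$ of degree $\delta$ in $\bm u$ lie in $S_\delta\,I(A)$.

It remains to show that these coefficients span the component of degree $\delta$ of $V_A$. By the Cauchy identity \eqref{eq:cauchy} at $\theta=2$,
\begin{equation}
 \Pi(\bm x^c,\bm u^c)^2=\sum_\lambda b_\lambda P_\lambda(\bm x^c)P_\lambda(\bm u^c)\ ,
\end{equation}
where $b_\lambda>0$ and the $P_\lambda$ form a real homogeneous basis of the symmetric polynomials. Hence $G=\sum_\alpha\beta_\alpha G_\alpha(\bm x)G_\alpha(\bm u)$ with $\beta_\alpha>0$, where $G_\alpha$ runs over the coloured polynomials whose factors $\varphi_c$ belong to these bases.

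In each degree this is a finite sum of real positive semidefinite tensors. Its range is thus the span of the $G_\alpha$ of that degree, and the $G_\alpha$ span $V_A$ by Lemma~\ref{lem:basis}.
\end{proof}

\section{Rank saturation}\label{sec:main}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $A\geq1$ particles be kept and $B=N-A$ particles be traced out.
\begin{enumerate}
\item\label{it:MR} For the Moore--Read state on the sphere, at any filling $1/q$, the rank is saturated if $A\leq N/4$. It then equals
\begin{equation}\label{eq:MRrank}
 \sum_{\substack{0\leq F\leq A\\ F\equiv A\ (\mathrm{mod}\ 2)}}\binom{qB}{F}\binom{2qB+(A-F)/2}{2qB}\ .
\end{equation}
\item\label{it:RR} For the Read--Rezayi state on the sphere, with any $k$ and $M$, the rank is saturated if $kA^3\leq N$.
\item\label{it:torus} For the Laughlin states on the torus, at any filling $1/m$, the rank is saturated if $A\leq N/2$.
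\item\label{it:four} For the Moore--Read state on the sphere with $N=4$ and $A=2$, saturation fails if and only if
\begin{equation}\label{eq:pell}
 q(3q+2)=\ell(\ell+1)
\end{equation}
for an even integer $\ell\geq0$. In that case exactly one multiplet, of spin $\ell$, is missing. This happens for infinitely many $q$, of which the first two are $60$ and $11704$.
\end{enumerate}
\end{thm}

\begin{cor}
Conjecture~\ref{conj} is false. For the four-particle Moore--Read state at filling $1/60$ and $A=2$, there are $7381$ quasihole states, but the reduced density matrix has rank $7172$.
\end{cor}

For part \eqref{it:MR} we show that the spaces $E_F$ attain the bound of Lemma~\ref{lem:upper}. For part \eqref{it:RR} we use $SL_2$ invariance to control the degrees in Proposition~\ref{prop:pos}. For part \eqref{it:torus} we let all particles approach one point.

\subsection{Attaining the degree bound}

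\begin{lemma}\label{lem:split}
Let $0\leq F\leq A$ and write $\bm x=(\bm\zeta,\bm\eta)$, where $\bm\eta$ consists of $F$ variables.
\begin{enumerate}
\item[(a)] Let $T$ be a set of $A$ distinct numbers. The polynomials $R(\bm\zeta,\bm y)$, where $\bm y$ runs over the $F$-element subsets of $T$, form a basis of $\Lambda^F(\bm\zeta)$.
\item[(b)] For all $s\geq0$ we have $S_s\cdot\Lambda^F(\bm\zeta)=\Lambda^{s+F}(\bm\zeta)\otimes\Lambda^s(\bm\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\bm\zeta=T\setminus\bm y'$ the polynomial $R(\bm\zeta,\bm y)$ is nonzero exactly when $\bm y=\bm y'$. Since $\dim\Lambda^F(\bm\zeta)=\binom AF$, this proves (a). It also shows that an element of $\Lambda^F(\bm\zeta)$ is zero if it vanishes at all $(A-F)$-element subsets of $T$.

Now suppose that $\sum_iP_i(\bm x)\varphi_i(\bm\zeta)=0$, where $P_i\in S_s$ and the $\varphi_i$ form a basis of $\Lambda^F(\bm\zeta)$. Substitute for $\bm x$ the elements of $T$ in every order. The previous remark gives $P_i(T)=0$ for all $T$, so $P_i=0$.

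The multiplication map from $S_s\otimes\Lambda^F(\bm\zeta)$ to the right-hand side of (b) is therefore injective. Both spaces have dimension $(A+s)!/(s!\,F!\,(A-F)!)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $k=2$ and $B\geq3A$. Then $E_F\subset\Gamma_F$ and
\begin{equation}
 \rho_F(E_F)=D_F\cdot\Lambda^{2qB}(\bm\xi)\otimes\Lambda^{qB-F}(\bm\eta)\ .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:wick}, $E_F\subset V_A(d_n)$. Each term of the Pfaffian in \eqref{eq:W} contains exactly $a$ entries of $X$. When $a+1$ disjoint pairs coincide, one zero of $\Delta(\bm x)$ is not cancelled, so $E_F\subset\Gamma_F$.

For the same reason, the only terms that survive under $\rho_F$ are those that match each $\xi_i$ with its copy. Their sum contains the Cauchy determinant
\begin{equation}
 \det\left(\frac1{\eta_i-y_l}\right)=\pm\frac{\Delta(\bm\eta)\Delta(\bm y)}{R(\bm\eta,\bm y)}\ .
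\end{equation}
Writing $\bm x=(\bm\zeta,\bm\eta)$ with $\bm\zeta=(\xi_1,\xi_1,\dots,\xi_a,\xi_a)$, we get
\begin{equation}
 \rho_F(W_F)=\pm\Delta(\bm y)\,D_F\,R(\bm x,\bm y)^{q-1}R(\bm\zeta,\bm y)\ .
\end{equation}

For the moment treat the $2a$ variables $\bm\zeta$ as independent, and let
\begin{equation}
 \mathcal E=S_{q(B-F)}\cdot\spn_{\bm y}\left\{R(\bm x,\bm y)^{q-1}R(\bm\zeta,\bm y)\right\}\ .
\end{equation}
Fix a set $T$ of $A$ distinct numbers. For $\bm y\subset T$, multiply by $R(\bm x,T\setminus\bm y)^{q-1}$, which belongs to $S_{(q-1)(A-F)}$. Lemma~\ref{lem:split}(a) gives
\begin{equation}
 \mathcal E\supset S_s\,R(\bm x,T)^{q-1}\Lambda^F(\bm\zeta)\ ,\qquad s=q(B-F)-(q-1)(A-F)\geq0\ .
\end{equation}
As $T$ varies, the polynomials $R(\bm x,T)^{q-1}$ span $S_{(q-1)A}$, by Theorem~\ref{thm:res}. Since $s+(q-1)A=qB-F$, Lemma~\ref{lem:split}(b) gives
\begin{equation}
 \mathcal E\supset S_{qB-F}\,\Lambda^F(\bm\zeta)=\Lambda^{qB}(\bm\zeta)\otimes\Lambda^{qB-F}(\bm\eta)\ .
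\end{equation}

Finally, identify the variables $\bm\zeta$ in pairs. For $\bm w\in\C^{qB}$ the element $R(\bm\zeta,\bm w)$ of $\Lambda^{qB}(\bm\zeta)$ becomes $R(\bm\xi,\bm w)^2$. These polynomials span $\Lambda^{2qB}(\bm\xi)$, by Theorem~\ref{thm:res} in $a\leq qB$ variables. This proves one inclusion, and Lemma~\ref{lem:upper} gives the other.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of part \eqref{it:MR}]
The hypothesis means that $B\geq3A$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower} we have $\rho_F(E_F)=\rho_F(\Gamma_F)$, and hence $\Gamma_F=E_F+\Gamma_{F+2}$. Therefore $V_A(d_n)=\sum_FE_F$, which is contained in $I(n)$ by Proposition~\ref{prop:wick}.

Adding the dimensions of the spaces $\rho_F(\Gamma_F)$ gives \eqref{eq:MRrank}, the quasihole count of \cite{RR96}.
\end{proof}

\begin{proof}[Proof of part \eqref{it:RR}]
For $A=1$ the module $V_1(d_n)$ is irreducible and $I(n)\neq0$, so let $A\geq2$. Corollary~\ref{cor:gen} and Proposition~\ref{prop:pos} give
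\begin{equation}\label{eq:affine}
 V_A(2A-2)\subset S_\sigma\,I(A)\ ,\qquad \sigma=(2A-2)+A(A-1)\ .
\end{equation}
The right-hand side is an $SL_2$-submodule of $S_{\sigma+d_A}$, and
\begin{equation}
 \sigma+d_A=r+2A-2\ ,\qquad r=A^2+A-2+M(k-1)A\ .
\end{equation}
View the left-hand side as the product of the constant $1\in S_r$ with the submodule $V_A(2A-2)$. The action \eqref{eq:sl2} takes $1\in S_r$ to a nonzero multiple of $R(\bm x,w)^r$, for any prescribed $w$. Hence
\begin{equation}
 R(\bm x,w)^r\,V_A(2A-2)\subset S_\sigma\,I(A)\qquad\text{for all } w\ .
\end{equation}

Multiply by $A-1$ further factors $R(\bm x,w')^r$ and apply Theorem~\ref{thm:res}. This gives $S_{rA}V_A(2A-2)\subset S_{\sigma+r(A-1)}I(A)$. By \eqref{eq:gen} it follows that
\begin{equation}\label{eq:large}
 V_A(d)\subset S_{d-d_A}\,I(A)\qquad\text{for } d\geq 2A-2+rA\ .
\end{equation}

Now let $n\geq A^3$. Then
\begin{equation}
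 d_n-(2A-2+rA)=(2n-A^3-A^2)+M\left(kn-A-(k-1)A^2\right)\geq0\ ,
\end{equation}
so \eqref{eq:large} applies to $d=d_n$. Moreover $d_n-d_A=p(n-A)$ and $n-A\geq A$. Lemma~\ref{lem:fusion} with $n'=A$ now gives $V_A(d_n)\subset I(n)$.
\end{proof}

\begin{proof}[Proof of part \eqref{it:torus}]
It is enough to show that the functions
\begin{equation}\label{eq:torusf}
 \bm x\mapsto f\big(e_1(\bm x)+e_1(\bm y)\big)\prod_{i,j}\vartheta(x_i-y_j)^m\ ,\qquad f\in\mathcal T,\quad \bm y\in\C^B,
\end{equation}
span a space of dimension at least \eqref{eq:torusdim}.

Choose $c$ such that the Wronskian of $\mathcal T$ does not vanish at $Nc$. Then $\mathcal T$ has a basis $f_0,\dots,f_{m-1}$ with $f_s(Nc+u)=u^s+O(u^m)$. In \eqref{eq:torusf} take $f=f_s$, replace each variable $z$ by $c+\varepsilon z$, and divide by $\varepsilon^s(\varepsilon\vartheta'(0))^{mAB}$. As $\varepsilon\to0$ the result tends to
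\begin{equation}\label{eq:limit}
 \big(e_1(\bm x)+e_1(\bm y)\big)^sR(\bm x,\bm y)^m\ .
\end{equation}
A finite determinant of values that is nonzero in the limit is nonzero for small $\varepsilon$. So the dimension we need is at least that of the span $U$ of the polynomials \eqref{eq:limit}.

Since $B\geq A$, Theorem~\ref{thm:res} and induction on $s$ give $U=\sum_{s=0}^{m-1}e_1^s\,S_{mB}$. This space has a basis of monomials in $e_1,\dots,e_A$. They are the monomials of degree at most $mB$ and, for each $1\leq s\leq m-1$, the monomials of degree $mB+s$ that are divisible by $e_1^s$. Hence
\begin{equation}
 \dim U=\binom{mB+A}{A}+(m-1)\binom{mB+A-1}{A-1}\ ,
\end{equation}
which is equal to \eqref{eq:torusdim}.
\end{proof}

Part \eqref{it:four} is proved in Appendix~\ref{app:four}.

\section{Final remarks}

\subsection{The remaining range}

The counterexamples have $N=4$, $A=N/2$ and very low filling, which is consistent with the numerical evidence of \cite{SRB,RSS}. They show that no argument valid for all $q$ and $N$ can reach $A=N/2$ for the Moore--Read states. We do not know whether saturation can fail for $A<N/2$.

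For $k\geq3$ we expect a linear bound in place of $kA^3\leq N$. The loss occurs in Proposition~\ref{prop:pos}, where the degree in each variable is estimated by the total degree.

\subsection{The real-space cut}

For a cut in real space, the rank in the sector with $A$ particles on one side equals the rank for the particle cut \cite{DRR,SCRBB,RSS}. The statements on the sphere in Theorem~\ref{thm:main} therefore apply to the real-space entanglement spectrum as well.

\subsection{Other surfaces}

The proof of part \eqref{it:torus} uses the fact that the centre of mass is a single coordinate. It does not directly cover higher genus, nor the Moore--Read states on the torus, where the centre of mass factor is coupled to the Pfaffian.

\appendix

\section{Powers of the resultant}\label{app:res}

Here we prove Theorem~\ref{thm:res} for $m\geq1$, the case $m=0$ being trivial. Jack polynomials have poles at the value of the parameter that we need. As in \cite{FB}, we compute at a generic value and control the limit.

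Let $\bm x$ and $\bm y$ be two sets of $A$ variables. Let $P_\lambda$ be the monic Jack polynomials with parameter $\theta=1/\alpha$. They satisfy \cite[Section VI.10]{Mac}
\begin{equation}\label{eq:cauchy}
 \prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\lambda b_\lambda P_\lambda(\bm x)P_\lambda(\bm y)\ ,\qquad b_\lambda=\prod_{\square\in\lambda}\frac{a+\theta(l+1)}{a+1+\theta l}\ ,
\end{equation}
where $a$ and $l$ are the arm and the leg of the box. Set $(u)_\lambda=\prod_{(i,j)\in\lambda}\big(u+j-1-\theta(i-1)\big)$.

We use two known facts on the pairing $[f,g]=(f(\nabla)g)(0)$, defined by the Dunkl operators $\nabla_i=\partial_i+\theta\sum_{j\neq i}(x_i-x_j)^{-1}(1-s_{ij})$.
\begin{itemize}
\item The Jack polynomials are orthogonal, and $[P_\lambda,P_\lambda]=(A\theta)_\lambda/b_\lambda$ \cite{BF,Dunkl}.
\item The pairing is degenerate only if $\theta=-j/i$ with $2\leq i\leq A$, $j\geq1$ and $i\nmid j$ \cite{DJO}. In particular it is nondegenerate at $\theta=-m$.
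\end{itemize}

The pairing is invariant under permutations, so at $\theta=-m$ it is also nondegenerate on symmetric polynomials. In each degree its Gram matrix in the monomial basis is polynomial in $\theta$. The inverse matrices are the coefficients of
\begin{equation}
 \mathcal J=\sum_\lambda\frac{b_\lambda}{(A\theta)_\lambda}P_\lambda(\bm x)P_\lambda(\bm y)\ ,
\end{equation}
which are therefore regular at $\theta=-m$.

\begin{lemma}\label{lem:limit}
Let $L=mA$. As $\theta\to-m$, the polynomial
\begin{equation}
 K_\theta=\sum_{\lambda_1\leq L}b_\lambda\frac{(-L)_\lambda}{(A\theta)_\lambda}P_\lambda(\bm x)P_\lambda(\bm y)
\end{equation}
tends to $\prod_{i,j}(1-x_iy_j)^m$.
\end{lemma}

\begin{proof}
Let $\mathcal C(u)$ be the operator $P_\lambda(\bm x)\mapsto(u)_\lambda P_\lambda(\bm x)$. In a fixed degree, $(u)_\lambda$ is a polynomial in $u$ and in the power sums of the numbers $j-1-\theta(i-1)$ attached to the boxes. Summing along the rows shows that these power sums are symmetric polynomials in the quantities $\lambda_i-\theta(i-1)$, with coefficients polynomial in $\theta$.

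The elementary symmetric functions of these quantities are the eigenvalues of the Sekiguchi operators \cite[Section VI.3]{Mac}, whose matrices in the monomial basis are polynomial in $\theta$. Hence the matrix of $\mathcal C(u)$ is polynomial in $u$ and $\theta$.

Since $(-L)_\lambda=0$ for $\lambda_1>L$, we have $K_\theta=\mathcal C(-L)\mathcal J$. The left-hand side of \eqref{eq:cauchy} is $\mathcal C(A\theta)\mathcal J$. At $\theta=-m$ the series $\mathcal J$ is regular and $A\theta=-L$, so the two expressions agree there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Suppose first that $j=A$. The $P_\lambda$ with $\lambda_1\leq L$ are related to the monomial basis of $S_L$ by a unitriangular matrix. The determinant of $K_\theta$ in the monomial basis is therefore
\begin{equation}\label{eq:det}
 \prod_\lambda b_\lambda\frac{(-L)_\lambda}{(A\theta)_\lambda}\ ,
\end{equation}
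where $\lambda$ runs over the partitions with at most $A$ rows and $L$ columns. We show that \eqref{eq:det} has order zero at $\theta=-m$.

A box $(i,i')$ contributes a zero to $(-L)_\lambda$ or to $(A\theta)_\lambda$ under the same condition, namely $i'-1+m(i-1)=L$. This forces $2\leq i\leq A$, so both zeros are simple and they cancel.

A box contributes a simple zero to $b_\lambda$ if $(a,l)=(ms,s-1)$ for some $s\geq1$, and a simple pole if $(a,l)=(ms-1,s)$. We count the pairs $(\lambda,\square)$ with given $a$ and $l$. On the boundary path of $\lambda$, a box corresponds to two steps with $a$ horizontal and $l$ vertical steps between them. Replacing this whole segment by a marker, we find that the number of pairs is
\begin{equation}
 \binom{a+l}{l}\frac{(v+h+1)!}{v!\,h!}\ ,\qquad v=A-l-1\ ,\quad h=L-a-1\ ,
\end{equation}
or zero if $v$ or $h$ is negative. For both $(a,l)=(ms,s-1)$ and $(a,l)=(ms-1,s)$ this number is zero if $s\geq A$, and otherwise equals
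\begin{equation}
 \frac{m(A-s)}{m+1}\binom{(m+1)s}{s}\binom{(m+1)(A-s)}{A-s}\ .
\end{equation}
So the zeros and poles cancel.

By Lemma~\ref{lem:limit}, $\prod_{i,j}(1-x_iy_j)^m$ has nonzero determinant on $S_L$. Its specializations in $\bm y$ thus span $S_L$, and putting $y_j=1/w_j$ proves the case $j=A$.

For the general case, let $\mathcal I\subset S_m$ be the span of the polynomials $R(\bm x,w)^m$, $w\in\C$. We have shown that $\mathcal I^A=S_{mA}$. Then $S_{mA+m}=S_m\mathcal I^A\subset S_{mA}\mathcal I$, so $S_d\,\mathcal I=S_{d+m}$ for all $d\geq mA$. By induction, $\mathcal I^j=S_{mj}$ for $j\geq A$.
\end{proof}

\section{Four particles}\label{app:four}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:four}]
For $k=2$ and $A=B=2$ the wheel condition on $\bm x$ is empty, and $V_2(d_2)=S_{2q}$. This is the space of homogeneous polynomials of degree $2q$ in the vector $X=(1,\,x_1+x_2,\,x_1x_2)$ of $\C^3$. Define $Y$ from $\bm y$ in the same way. The group $SL_2$ acts on $\C^3$ through the orthogonal group of the bilinear form
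\begin{equation}
 \langle X,Y\rangle=(x_1+x_2)(y_1+y_2)-2x_1x_2-2y_1y_2\ .
\end{equation}
Direct computation gives $\langle X,X\rangle=(x_1-x_2)^2$ and
\begin{equation}
 4R(\bm x,\bm y)=\langle X,Y\rangle^2-\langle X,X\rangle\langle Y,Y\rangle\ .
\end{equation}
By \eqref{eq:pf}, $\Phi_2$ is proportional to $R(\bm x,\bm y)+\langle X,X\rangle\langle Y,Y\rangle$. With $t^2=\langle X,Y\rangle^2/\big(\langle X,X\rangle\langle Y,Y\rangle\big)$ we obtain
\begin{equation}\label{eq:kernel}
 R(\bm x,\bm y)^{q-1}\Phi_2(\bm x,\bm y)\propto\langle X,X\rangle^q\langle Y,Y\rangle^q\left(4(1-t^2)^{q-1}-(1-t^2)^q\right)\ .
\end{equation}

The space $S_{2q}$ is the direct sum of the spaces $\langle X,X\rangle^{q-\ell/2}\mathcal H_\ell$ for even $\ell\leq2q$, where $\mathcal H_\ell$ consists of the harmonic polynomials of degree $\ell$ and has spin $\ell$. By the addition theorem for spherical harmonics, $I(2)$ contains the summand of spin $\ell$ if and only if the Legendre polynomial $\mathsf P_\ell$ occurs in the last factor of \eqref{eq:kernel}. The relevant coefficient is a nonzero multiple of
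\begin{equation}
 4J(q-1)-J(q)\ ,\qquad J(s)=\int_{-1}^1(1-t^2)^s\,\mathsf P_\ell(t)\,dt\ .
\end{equation}

The operator $\frac d{dt}(1-t^2)\frac d{dt}$ is symmetric and has eigenvalue $-\ell(\ell+1)$ on $\mathsf P_\ell$. It maps $(1-t^2)^s$ to $4s^2(1-t^2)^{s-1}-2s(2s+1)(1-t^2)^s$. Hence, for $s\geq1$,
\begin{equation}\label{eq:rec}
 4s^2J(s-1)=\big(2s(2s+1)-\ell(\ell+1)\big)J(s)\ .
\end{equation}
We have $J(\ell/2)\neq0$, because $(1-t^2)^{\ell/2}$ has degree $\ell$. By \eqref{eq:rec} it follows that $J(q)\neq0$, and that
\begin{equation}
 4J(q-1)-J(q)=\frac{J(q)}{q^2}\big(q(3q+2)-\ell(\ell+1)\big)\ .
\end{equation}
So the multiplet of spin $\ell$ is missing exactly when \eqref{eq:pell} holds. For a given $q$ there is at most one such $\ell$, and it automatically satisfies $\ell\leq2q$.

Equation \eqref{eq:pell} can be written as
\begin{equation}
 u^2-3v^2=1\ ,\qquad u=6q+2\ ,\quad v=2\ell+1\ .
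\end{equation}
The positive solutions of this Pell equation are $u+v\sqrt3=(2+\sqrt3)^j$. Since $(2+\sqrt3)^4=97+56\sqrt3$, the residues of $u$ modulo $6$ and of $v$ modulo $4$ depend only on $j$ modulo $4$. The conditions $u\equiv2\pmod 6$ and $v\equiv1\pmod4$ hold together exactly for $j\equiv1\pmod4$.

The value $j=1$ gives $q=0$. The values $j=5$ and $j=9$ give $(q,\ell)=(60,104)$ and $(11704,20272)$, and every larger $j\equiv1\pmod4$ gives a further solution. For $q=60$ we have $\dim S_{120}=7381$, and the missing multiplet has dimension $209$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
T.~H. Baker and P.~J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. \textbf{95} (1998), 1--50.

\bibitem{CGT}
A.~Cappelli, L.~S. Georgiev, and I.~T. Todorov, \emph{Parafermion Hall states from coset projections of abelian conformal theories}, Nuclear Phys. B \textbf{599} (2001), 499--530.

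\bibitem{CHRB}
A.~Chandran, M.~Hermanns, N.~Regnault, and B.~A. Bernevig, \emph{Bulk-edge correspondence in entanglement spectra}, Phys. Rev. B \textbf{84} (2011), 205136, arXiv:1102.2218.

\bibitem{DRR}
J.~Dubail, N.~Read, and E.~H. Rezayi, \emph{Real-space entanglement spectrum of quantum Hall systems}, Phys. Rev. B \textbf{85} (2012), 115321.

\bibitem{Dunkl}
C.~F. Dunkl, \emph{Orthogonal polynomials of types A and B and related Calogero models}, Comm. Math. Phys. \textbf{197} (1998), 451--487.

\bibitem{DJO}
C.~F. Dunkl, M.~F.~E. de~Jeu, and E.~M. Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. \textbf{346} (1994), 237--256.

\bibitem{FJMM}
B.~Feigin, M.~Jimbo, T.~Miwa, and E.~Mukhin, \emph{A differential ideal of symmetric polynomials generated by Jack polynomials at $\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002), no.~23, 1223--1237.

\bibitem{FS}
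B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{FB}
T.~Fonseca and F.~Balogh, \emph{The higher spin generalization of the 6-vertex model with domain wall boundary conditions and Macdonald polynomials}, arXiv:1210.4527.

\bibitem{HR}
F.~D.~M. Haldane and E.~H. Rezayi, \emph{Periodic Laughlin--Jastrow wave functions for the fractional quantized Hall effect}, Phys. Rev. B \textbf{31} (1985), 2529--2531.

\bibitem{HZS}
M.~Haque, O.~Zozulya, and K.~Schoutens, \emph{Entanglement entropy in fermionic Laughlin states}, Phys. Rev. Lett. \textbf{98} (2007), 060401.

\bibitem{KZ}
S.~Klevtsov and D.~Zvonkine, \emph{Geometric test for topological states of matter}, Phys. Rev. Lett. \textbf{128} (2022), 036602.

\bibitem{LH}
H.~Li and F.~D.~M. Haldane, \emph{Entanglement spectrum as a generalization of entanglement entropy: identification of topological order in non-Abelian fractional quantum Hall effect states}, Phys. Rev. Lett. \textbf{101} (2008), 010504.

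\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem{GEA}
B.~Majidzadeh~Garjani, B.~Estienne, and E.~Ardonne, \emph{On the particle entanglement spectrum of the Laughlin states}, J. Phys. A \textbf{48} (2015), 285205, arXiv:1501.04016.

\bibitem{MR}
G.~Moore and N.~Read, \emph{Nonabelions in the fractional quantum Hall effect}, Nuclear Phys. B \textbf{360} (1991), 362--396.

\bibitem{RSWY}
C.~Raicu, S.~V Sam, J.~Weyman, and F.~Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, 2026, arXiv:2602.15175.

\bibitem{RR96}
N.~Read and E.~Rezayi, \emph{Quasiholes and fermionic zero modes of paired fractional quantum Hall states: the mechanism for non-Abelian statistics}, Phys. Rev. B \textbf{54} (1996), 16864--16887.

\bibitem{RR99}
N.~Read and E.~Rezayi, \emph{Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level}, Phys. Rev. B \textbf{59} (1999), 8084--8092.

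\bibitem{RB}
N.~Regnault and B.~A. Bernevig, \emph{Fractional Chern insulator}, Phys. Rev. X \textbf{1} (2011), 021014.

\bibitem{RSS}
I.~D. Rodr\'iguez, S.~H. Simon, and J.~K. Slingerland, \emph{Evaluation of ranks of real space and particle entanglement spectra for large systems}, Phys. Rev. Lett. \textbf{108} (2012), 256806.

\bibitem{SCRBB}
A.~Sterdyniak, A.~Chandran, N.~Regnault, B.~A. Bernevig, and P.~Bonderson, \emph{Real-space entanglement spectrum of quantum Hall states}, Phys. Rev. B \textbf{85} (2012), 125308, arXiv:1111.2810.

\bibitem{SRB}
A.~Sterdyniak, N.~Regnault, and B.~A. Bernevig, \emph{Extracting excitations from model state entanglement}, Phys. Rev. Lett. \textbf{106} (2011), 100405.

\end{thebibliography}
\end{document}
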